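\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\newcommand{\op}{\mathrm{op}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Bimodules via semilinear maps]{Bimodules in central simple algebras via semilinear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Matzri, Rowen, Saltman and Vishne that
the sub-bimodules of a central simple algebra over a separable maximal subfield
form a semiring isomorphic to that of the bisets in the associated Galois group.
The proof diagonalizes one linear operator and permutes its eigenlines by
semilinear maps. It also applies to subfields that are not maximal.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be any field, $A$ a central simple $F$-algebra of dimension $n^2$, and
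$K=F[\theta]$ a separable maximal subfield of $A$. As in \cite{MRSV}, maximal
means that $[K:F]=n$. Write $L$ for the Galois closure of $K/F$, and put
$G=\Gal(L/F)$ and $H=\Gal(L/K)$. An \textbf{$H$-biset} is a union of double
cosets $HgH$ in $G$, possibly empty. The $H$-bisets form a semiring under union
and product of subsets, and the $K$-$K$ sub-bimodules of $A$ form a semiring
under sum and product of subspaces. Matzri, Rowen, Saltman and Vishne
\cite[Theorem~19]{MRSV} proved that a natural correspondence $\Phi$ between
these semirings is an isomorphism. Our purpose is to reach their result
(Theorem~\ref{main}) by a simpler route.

The proof in \cite{MRSV} first finds $v$ with $A=KvK$, using the Capelli
polynomial and Zariski density, with a separate argument for finite fields. It
then traces the summands of $K\otimes_FK$ through the idempotents of
$L\otimes_FK$, $L\otimes_FL$ and $L\otimes_FK\otimes_FK$, converts them into
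spans of matrix units in $L\otimes_FA$, and multiplies these. The description of
$A$ by Brauer factor sets \cite[Chapter~2]{J2} likewise works with $n\times n$
matrices over $L$ and a Galois action on their entries.

We start instead from the case where $K/F$ is Galois. There the Skolem--Noether
Theorem provides units $u_g$ with $u_gk=g(k)u_g$. Left multiplication by $u_g$
carries $Ku_s$ onto $Ku_{gs}$, and the theorem follows at once. In general $A$
has no such units. However, the \emph{operators} of left multiplication by them
always have substitutes $\tau_g$, acting on the $n$-dimensional space
$L\otimes_KA$ (Lemma~\ref{twist}). These maps first show that right
multiplication by $\theta$ has $n$ distinct eigenvalues, which classifies the
sub-bimodules (Proposition~\ref{bij}). Applying $\tau_g$ to a trivial identity
then gives the multiplication rule.

No idempotents, matrix units, factor sets or density arguments occur, all fields
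are treated alike, and we never need to know that $L$ splits $A$. Besides linear
algebra and elementary Galois theory, the proof of Theorem~\ref{main} uses one
textbook consequence of Wedderburn's theory \cite[Chapters~3 and~12]{P}:
\begin{itemize}
\item[(W)] The algebra $L\otimes_FA^{\op}$ is finite dimensional and simple.
Hence any two modules over it of the same finite $F$-dimension are isomorphic.
\end{itemize}

The ingredients are classical. The construction of $\tau_g$ from (W) is the usual
proof of the Skolem--Noether Theorem, and such semilinear maps are the familiar
means of finding a crossed product Brauer equivalent to $A$. The link between
bimodules over a field and double cosets goes back to Jacobson \cite{J1}; for
treatments by eigenvalues see Nyman and Pappacena \cite[Sections~3--4]{NP} and
Futorny and Ovsienko \cite[Section~3]{FO}. That theory computes tensor products
$U\otimes_KV$, whereas the product $UV$ in $A$ is only a quotient of
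$U\otimes_KV$, and could a priori lose some types of simple summands. Finally,
the factorization of the minimal polynomial of $\theta$ over $K$ is basic to
\cite{MRSV}, and the eigenspaces of $L\otimes_KA$ appear in examples there
(Sections~4.2 and~6.2). Our contribution is to see that the maps $\tau_g$ on
this space prove the whole theorem.

\section{Bimodule decomposition of $A$}

\subsection{The module $L\otimes_KA$}

View $A$ as a left vector space over $K$, of dimension $n$, and put
\[
M=L\otimes_KA .
\]
This is a left $L$-space of dimension $n$ and a right $A$-module; the two actions
commute, and agree on $F$. We identify $a\in A$ with $1\otimes a$. The $L$-span
$LV$ of a left $K$-subspace $V\subseteq A$ is $L\otimes_KV$, so
\begin{equation}\label{recover}
V=A\cap LV .
\end{equation}

Let $\rho$ be the $L$-linear operator $m\mapsto m\theta$ on $M$. Since
$K=F[\theta]$, the sub-bimodules of $A$ are its $\rho$-invariant left
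$K$-subspaces. For $g\in G$ and $S\subseteq G$, set
\[
M_g=\{m\in M: m\theta=g(\theta)m\},\qquad M_S=\sum_{g\in S}M_g .
\]
Note that $g(\theta)=g'(\theta)$ if and only if $gH=g'H$. In particular
$M_{gH}=M_g$.

\begin{lem}\label{twist}
For every $g\in G$ there is an additive bijection $\tau_g\colon M\to M$ with
\[
\tau_g(\ell ma)=g(\ell)\,\tau_g(m)\,a\qquad(\ell\in L,\ m\in M,\ a\in A).
\]
It satisfies $\tau_g(M_S)=M_{gS}$ for all $S\subseteq G$.
\end{lem}

\begin{proof}
Make $M$ a module over $L\otimes_FA^{\op}$ in two ways, letting $\ell\otimes a$
act by $m\mapsto\ell ma$ and by $m\mapsto g(\ell)ma$. By (W) there is an
isomorphism $\tau_g$ from the first module to the second. For $s\in G$,
\[
\tau_g\bigl(m\theta-s(\theta)m\bigr)=\tau_g(m)\theta-gs(\theta)\tau_g(m),
\]
so $m\in M_s$ if and only if $\tau_g(m)\in M_{gs}$.
\end{proof}

\begin{lem}\label{lines}
Each $M_g$ is one dimensional over $L$, and $M=\bigoplus_{gH\in G/H}M_g$.
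Moreover $M_H=LK$.
\end{lem}

\begin{proof}
Since $K$ commutes with $\theta$, we have $K\subseteq M_H$. Hence
$M_g=\tau_g(M_H)\neq0$ for every $g$. Thus $\rho$ has $[G:H]=n$ distinct
eigenvalues on a space of dimension~$n$, and all the assertions follow.
\end{proof}

\subsection{Sub-bimodules and bisets}

For a subset $S\subseteq G$ with $SH=S$, let
\[
f_S(x)=\prod_{gH\subseteq S}\bigl(x-g(\theta)\bigr)\in L[x].
\]
Its coefficients lie in $K=L^H$ if and only if $H$ permutes its roots, that is,
if and only if $S$ is an $H$-biset. In that case we define the sub-bimodule
\begin{equation}\label{Phi}
\Phi(S)=\{a\in A: f_S(\rho)(a)=0\}.
\end{equation}
Explicitly, if $f_S=\sum c_ix^i$, then $\Phi(S)$ is the solution set of
$\sum c_ia\theta^i=0$.

\begin{prop}\label{bij}
We have $L\Phi(S)=M_S$ for every $H$-biset $S$. The map $\Phi$ is a bijection
from the $H$-bisets to the $K$-$K$ sub-bimodules of $A$, taking unions to sums.
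\end{prop}

\begin{proof}
Kernels commute with extension of scalars, so $L\Phi(S)$ is the kernel of
$f_S(\rho)$ on $M$. This operator acts on $M_g$ as the scalar $f_S(g(\theta))$,
which vanishes exactly when $g\in S$. By Lemma~\ref{lines} the kernel is $M_S$,
and $M_S$ determines $S$. Hence $\Phi$ is injective, and by \eqref{recover} it
takes unions to sums.

Now let $V$ be a sub-bimodule. The $\rho$-invariant subspace $LV$ is a sum of
eigenlines, say $LV=M_S$ with $SH=S$. Then $f_S$ is the characteristic polynomial
of $\rho$ on $L\otimes_KV$, hence also on $V$, so it lies in $K[x]$. Therefore
$S$ is an $H$-biset, and $V=\Phi(S)$ by \eqref{recover}.
\end{proof}

\subsection{Generators of the bimodule $A$}

We check that \eqref{Phi} is the map considered in \cite{MRSV}, where it is
defined through a generator of $A$. Identify $K\otimes_FK$ with $K[x]/(f_G)$,
with the first factor as the scalars and $1\otimes\theta$ as $x$. The irreducible
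factors of $f_G$ over $K$ are the distinct polynomials $f_{HgH}$. So this ring is
a direct sum of fields $K_{[g]}\cong K[x]/(f_{HgH})$, one for each double coset,
and $K_{[g]}$ is the annihilator of $f_{HgH}$. For $v\in A$ put
$\varphi_v(k\otimes k')=kvk'$. The formula below is the definition used in
\cite{MRSV}.

\begin{lem}\label{same}
There is $v\in A$ with $KvK=A$. For every such $v$ and every $H$-biset $S$,
\[
\Phi(S)=\sum_{HgH\subseteq S}\varphi_v(K_{[g]}).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lines}, the minimal polynomial of $\rho$ on $A$ has degree
$n=\dim_KA$. So $\rho$ has a cyclic vector $v\in A$, which means that $KvK=A$.
For any such $v$, the $K$-linear map $\varphi_v$ is onto, hence bijective by
dimension, and it turns multiplication by $x$ into $\rho$. It therefore carries
the annihilator $K_{[g]}$ of $f_{HgH}$ onto $\Phi(HgH)$. Now sum over the double
cosets in $S$.
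\end{proof}

\section{Products of sub-bimodules}

For additive subgroups $X\subseteq M$ and $V\subseteq A$, we write $XV$ for the
additive group generated by the products $ma$ with $m\in X$ and $a\in V$.

\begin{thm}[Matzri--Rowen--Saltman--Vishne]\label{main}
For any central simple algebra $A$ and any separable maximal subfield $K$, the
bijection $\Phi$ is a semiring isomorphism between the $H$-bisets of $G$ and the
$K$-$K$ sub-bimodules of $A$.
\end{thm}

\begin{proof}
We have $\Phi(\emptyset)=0$, and $\Phi(H)=A\cap LK=K$. By Proposition~\ref{bij},
only products remain to be considered. Let $S$ and $T$ be $H$-bisets. Since
$K\Phi(T)=\Phi(T)$,
\begin{equation}\label{trivial}
M_H\,\Phi(T)=LK\,\Phi(T)=L\Phi(T)=M_T .
\end{equation}
Apply $\tau_g$, which commutes with right multiplication by $A$. By
Lemma~\ref{twist} we get
\[
M_g\,\Phi(T)=M_{gT}.
\]
Summing over $g\in S$ gives
\[
L\Phi(S)\Phi(T)=M_S\,\Phi(T)=M_{ST}=L\Phi(ST),
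\]
and so $\Phi(S)\Phi(T)=\Phi(ST)$ by \eqref{recover}.
\end{proof}

\section{Subfields that are not maximal}

The proof of Theorem~\ref{main} is complete; we end with an extension suggested
by it. Let $K=F[\theta]$ now be any subfield of $A$ separable over $F$, and let
$C$ be its centralizer in $A$. Define $L$, $G$, $H$, $M$, $\rho$ and $\Phi$ as
before. Here we use two more standard facts \cite[Chapter~12]{P}: the natural map
$A\otimes_FA^{\op}\to\End_F(A)$ is an isomorphism, and the centralizer of
$K\otimes_FK$ in $A\otimes_FA^{\op}$ is $C\otimes_FC^{\op}$.

\begin{thm}\label{general}
The map $\Phi$ is a semiring isomorphism between the $H$-bisets of $G$ and the
$C$-$C$ sub-bimodules of $A$.
\end{thm}

\begin{proof}
Neither \eqref{recover} nor Lemma~\ref{twist} used maximality. The minimal
polynomial $f_G$ of $\theta$ over $F$ has distinct roots and annihilates $\rho$.
So $M=\bigoplus_{gH}M_g$, and $M_g=\tau_g(M_H)\neq0$ as before. The first
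paragraph of the proof of Proposition~\ref{bij} now shows that $L\Phi(S)=M_S$,
and that $\Phi$ is injective and takes unions to sums.

By the facts just quoted, $C\otimes_FC^{\op}$ is the algebra $E$ of all left
$K$-linear operators on $A$ commuting with $\rho$. Thus the $C$-$C$ sub-bimodules
are the $E$-invariant subspaces. We have $A=\bigoplus_D\Phi(D)$, where $D$ runs
over the double cosets, and $\Phi(D)$ is a vector space over the field
$K[x]/(f_D)$. The $f_D$ being pairwise coprime, $E$ is the product of the
endomorphism rings of these vector spaces. Its invariant subspaces are therefore
the sums of some of the $\Phi(D)$, that is, the $\Phi(S)$.

Finally $\Phi(\emptyset)=0$ and $\Phi(H)=C$, so $M_H=LC$. Since
$C\Phi(T)=\Phi(T)$, equation \eqref{trivial} holds with $C$ in place of $K$, and
the rest of the proof of Theorem~\ref{main} applies unchanged.
\end{proof}

\end{document}
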